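\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{toptheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complete families of curves with a totally ramified pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function with a single pole presents a smooth curve as a cover of the line that is totally ramified over one point. When the ramification over two points is prescribed, a non-isotrivial family of covers must degenerate. We show that, over the complex numbers, one point does not suffice: in every genus $g\geq 8$ there is a complete, non-isotrivial family of smooth curves with a totally ramified pencil, whose degree does not depend on $g$. The relative log canonical bundles of these families are semiample, in contrast with Keel's example in characteristic zero.
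\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex curve of genus $g\geq 2$ and let $x$ be a point of $C$. A rational function whose only pole has order $n$ and lies at $x$ makes $C$ into an $n$-sheeted cover of $\mathbf P^1$, totally ramified at $x$. These covers, taken up to affine transformations of the target, have a moduli space $\mathcal H_{g,n}$, and there is a forgetful map
\begin{equation*}
\mathcal H_{g,n}\to\mathcal M_g .
\end{equation*}

Must a non-isotrivial family of such covers degenerate? It must if the multiplicities over a second point of the target are also held fixed. This fact underlies Diaz's bound on the dimension of a complete subvariety of $\mathcal M_g$ and Looijenga's vanishing theorem for the tautological ring \cite{Diaz,Looijenga}. Covers with only one distinguished point were the basis of Arbarello's earlier approach to the same bound \cite{Arbarello}. We show that for these covers the answer is no.

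Suppose that $\pi:X\to T$ is a family of smooth curves and $Z\subset X$ is the image of a section. A \emph{totally ramified pencil of degree $n$} along $Z$ consists of a $\mathbf P^1$-bundle $P\to T$, a section $\Sigma\subset P$, and a $T$-morphism $f:X\to P$ such that $f^\ast\Sigma=nZ$.

\begin{toptheorem}\label{thm:main}
There is an integer $n_0$ with the following property. For every even $n\geq n_0$, and every $g\geq 5$ other than $7$, there is a non-isotrivial family of smooth curves of genus $g$, over a smooth projective complex curve, that has a totally ramified pencil of degree $n$. In particular, $\mathcal H_{g,n}$ contains a complete curve whose image in $\mathcal M_g$ is not a point.
\end{toptheorem}

The existence of a pencil depends only on the formal neighborhood of the section. We call a section \emph{conical} if its formal neighborhood is isomorphic, over $T$, to that of the zero section in its normal bundle (Definition~\ref{def:conical}).

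\begin{toptheorem}\label{thm:criterion}
Let $X\to T$ be a family of smooth curves of genus at least $2$ over a smooth projective complex curve, and let $Z$ be a section with $Z^2<0$. There is a totally ramified pencil along $Z$ if and only if $Z$ is conical. In that case there is one of every sufficiently large degree.
\end{toptheorem}

A nonconstant section of a constant family is never conical. Our main observation is that the obstruction can disappear on a branched cover, provided the section is \emph{tangent} to the branch divisor. We make this precise in Section~\ref{sec:construction}, where we obtain the necessary tangency from the parabolic fixed point of the polynomial $x+x^2$. Theorems~\ref{thm:main} and~\ref{thm:criterion} are deduced in Section~\ref{sec:pencils}.

\subsection*{The Weierstrass flag}

For $2\leq n\leq g$, let $W_n\subset\mathcal M_g$ be the locus of curves having a point $x$ with $h^0(nx)\geq 2$. Arbarello's approach leads to the question of whether $W_n\smallsetminus W_{n-1}$ can contain a complete curve (see \cite{AM}). After a finite base change, such a curve would lift to $\mathcal H_{g,n}$. One could therefore hope to exclude it by showing that totally ramified covers always degenerate, as in the case of two points. Theorem~\ref{thm:main} shows that this is false, even when $g$ is much larger than $n$.

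We do not settle the question about $W_n\smallsetminus W_{n-1}$ itself. Our families lie in $W_n$ when $g\geq n$, but $n$ is not the first non-gap at the ramification point. We also leave open the cases $g=3,4,7$ of Theorem~\ref{thm:main}.

\subsection*{Semiampleness}

Keel proved that the relative log canonical bundle of the universal pointed curve is semiample in positive characteristic. He also showed that this fails in characteristic zero, already for $C\times C\to C$ with its diagonal section \cite{Keel}. The families we construct behave as families do in positive characteristic.

\begin{toptheorem}\label{thm:semiample}
Let $X\to T$ be one of the families of Theorem~\ref{thm:main}, and let $Z$ be the section along which the pencil is totally ramified. Then $\omega_{X/T}(Z)$ is semiample.
\end{toptheorem}

\subsection*{Related work}

Arbarello and Mondello showed that the strata of the Weierstrass flag are almost never affine \cite{AM}, and Krichever showed that a compact cycle of dimension $g-n$ in $\mathcal M_g$ meets $W_n$ \cite{Krichever}. In positive characteristic, Keel's criterion for semiampleness produces a totally ramified pencil along any section of negative self-intersection. We know of no earlier example of a complete, non-isotrivial family with such a pencil in characteristic zero.

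Zaal and Choi used Keel's criterion to construct complete families of pointed curves in positive characteristic \cite{Zaal,Choi}. Recently Chen, Gounelas, and Ottem showed that the configuration spaces of a curve of genus at least $2$ are covered by complete curves in every characteristic \cite{CGO}. The underlying family of curves is constant in their work, so over $\mathbf C$ the sections they produce are not conical.

It is not known whether a projectivized stratum of holomorphic differentials over $\mathbf C$ can contain a complete curve \cite{Chen,Mullane}. The zeros of the differential would be conical sections over such a curve, since a root of a local primitive is a coordinate that is unique up to scale. Our examples show that this local condition can be met in a complete family of smooth curves.

Several of our tools are classical. The covers are those of Kodaira and Parshin \cite{Kodaira,Parshin}. The method of linearizing a neighborhood one order at a time is Grauert's \cite{Grauert}, and the passage from formal to global sections goes back to Zariski \cite{Zariski}. To increase the genus we use translations on an elliptic curve, as in \cite{GDH,Zaal}.

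\subsection*{Collisions, edge lengths, and their effect on the obstruction}

Let $\sigma,p:T\to C$ be two moving points on a fixed curve. The obstructions to linearizing a neighborhood of $\sigma$ lie in the groups $H^1(T,\sigma^\ast\omega_C^{m})$, and the first obstruction is nonzero when $\sigma$ is not constant.

Now pass to a cover of $C$ with ramification index $r$ over $p$. Suppose that $\sigma$ and $p$ meet to order $k$ at $t\in T$. The dual graph of the stable model separating them has an edge of length $k$, and the edges above it in the cover have length $k/r$. The difference $(1-1/r)k$ between these lengths is the coefficient with which $t$ is added to the cotangent line bundle of the section.

The cover and the lifted section only exist after a base change, over which the obstruction groups are hard to control. However, the lattices of regular coordinates can be described on $T$ itself, in terms of these edge lengths. This replaces $\sigma^\ast\omega_C^m$ by a twist with coefficients $\lfloor m(1-1/r)k\rfloor$. A transverse collision contributes nothing when $m=1$, but a tangency does. If $\sigma$ has little ramification, one tangency can be enough to make all of the groups vanish.

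\subsection*{Conventions and notation}

We work over $\mathbf C$. A \emph{family} is a smooth projective morphism $\pi:X\to T$, where $T$ is a smooth, connected, projective curve and the fibers are connected curves of genus at least $2$. A \emph{base change} is always along a finite surjective map of smooth, connected, projective curves.

If $z$ is a section of $\pi$, we write $Z$ for its image, $I$ for the ideal of $Z$, and $\psi=I/I^2=z^\ast\omega_{X/T}$. Thus $\deg\psi=-Z^2$. We regard $I/I^{m+1}$ as a vector bundle on $T$ by means of $\pi$.

\section{The infinitesimal obstruction}

We begin with the local condition that a totally ramified pencil imposes, and the reason it fails for constant families.

\subsection{Conical sections}

Let $z$ be a section of a family $\pi:X\to T$. A \emph{fiber coordinate} at $t\in T$ is a holomorphic function $u$, defined near $z(t)$, that generates $I$. Its class $du$ generates $\psi$ near $t$, and $u,\ldots,u^m$ is a local basis of $I/I^{m+1}$.

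\begin{definition}\label{def:conical}
The section $z$ is \emph{conical} if the projections $I/I^{m+1}\to\psi$, for $m\geq 1$, have compatible $\mathcal O_T$-linear splittings.
\end{definition}

Such splittings identify the completion of $\mathcal O_X$ along $Z$ with $\prod_{m\geq0}\psi^m$. A conical section remains conical after base change, and a lift of a conical section to an \'etale cover of $X$ is conical.

Let $K$ be the function field of $T$ and let $\widehat{\mathcal O}$ be the completed local ring of the generic fiber at $z$. An element of $\widehat{\mathcal O}$ can be expanded as a formal power series in any fiber coordinate at $t$. The coefficients are germs of meromorphic functions at $t$.

\begin{lemma}\label{lem:uniformizer}
Suppose that $\widehat{\mathcal O}$ has a uniformizer $w$ with the following property: for each $t\in T$ there is a fiber coordinate $u$ at $t$ such that
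\begin{equation*}
w=\lambda\,(u+c_1u^2+c_2u^3+\cdots),
\end{equation*}
where $\lambda$ is meromorphic and all of the $c_j$ are holomorphic at $t$. Then $z$ is conical.
\end{lemma}
\begin{proof}
Sending $dw$ to $w \bmod I^{m+1}$ gives compatible splittings over the generic point of $T$. Near $t$, these send the generator $du$ to $u+c_1u^2+\cdots+c_{m-1}u^m$. They therefore have no poles.
\end{proof}

\begin{proposition}\label{prop:necessary}
If there is a totally ramified pencil along $Z$ then $z$ is conical.
\end{proposition}
\begin{proof}
Let $f:X\to P$ be the pencil, with $f^\ast\Sigma=nZ$. On each fiber, the ramification divisor of $f$ has multiplicity exactly $n-1$ at the marked point. The relative ramification divisor is therefore $(n-1)Z+D$, where $D$ is disjoint from $Z$ and is finite and flat over $T$ of degree $2g+n-1>0$.

Over an open subset of $T$, choose an affine coordinate $x$ on $P\smallsetminus\Sigma$. The function
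\begin{equation*}
\frac{1}{2g+n-1}\tr_{D/T}(f^\ast x)
\end{equation*}
transforms in the same way as $x$ under affine changes of coordinate. We may thus require it to vanish, and then $x$ is unique up to multiplication by a unit from the base.

The function $1/f^\ast x$ has divisor $nZ$ near $Z$. An $n$th root $w$ of it near $z(t)$ is a fiber coordinate, again unique up to a unit from the base. The local splittings $dw\mapsto w$ therefore agree on overlaps. They are algebraic because $T$ is projective.
\end{proof}

\subsection{Constant families}

The following is the obstruction that appears in Keel's example \cite[Section~3]{Keel}.

\begin{proposition}\label{prop:keel}
Let $C$ be a curve of genus at least $2$ and let $\sigma:T\to C$ be nonconstant. The graph of $\sigma$ is not a conical section of $T\times C\to T$.
\end{proposition}
\begin{proof}
Consider the extension
\begin{equation}\label{eqn:extension}
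0\to\psi^2\to I/I^3\to\psi\to 0 .
\end{equation}
It is pulled back from the corresponding extension for the diagonal of $C\times C$. The trace shows that $H^1(C,\omega_C)\to H^1(T,\sigma^\ast\omega_C)$ is injective, so it is enough to show that \eqref{eqn:extension} does not split for the diagonal. In that case, differentiation along the fibers identifies $I/I^3$ with the bundle of first order principal parts of $\omega_C$. A splitting would be a holomorphic connection on $\omega_C$, and there is none because $\deg\omega_C\neq0$.
\end{proof}

\begin{corollary}\label{cor:nonisotrivial}
A family having a conical section with $\deg\psi>0$ is not isotrivial.
\end{corollary}
\begin{proof}
An isotrivial family becomes a product after base change. The section would then be the graph of a map, which is nonconstant because $\deg\psi>0$.
\end{proof}

\section{Review of the Kodaira--Parshin construction}

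We recall the construction of \cite{Kodaira,Parshin}, with the local description that we will need.

\begin{proposition}\label{prop:KP}
Let $X\to T$ be a family with disjoint sections $p_1,\ldots,p_\ell$. Let $Y_0\to X_0$ be a smooth, connected cover of one fiber that is \'etale away from these sections. After a base change, it extends to a family $Y\to T$ with a finite $T$-morphism $q:Y\to X$ having the following properties:
\begin{enumerate}
\item $q$ is \'etale away from the sections, and its ramification indices over each $p_i$ are the same in every fiber;
\item if $s$ is a local equation of $p_i$, then near a point of ramification index $r$ there is a holomorphic function $y$ with $y^r=q^\ast s$, and $y$ together with a coordinate on $T$ forms a coordinate system on $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $T$ has positive genus. The complement $U$ of the sections is a topological fiber bundle over $T$, so there is an exact sequence
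\begin{equation*}
1\to\Pi\to\pi_1(U)\to\pi_1(T)\to1 ,
\end{equation*}
where $\Pi$ is the fundamental group of the punctured fiber. The given cover corresponds to a subgroup $H\subset\Pi$ of finite index. Let $H_0$ be the intersection of all subgroups of $\Pi$ of that index. It has finite index in $\Pi$ and is normal in $\pi_1(U)$.

The centralizer of $\Pi/H_0$ in $\pi_1(U)/H_0$ is a central extension of a finite index subgroup of $\pi_1(T)$ by a finite abelian group. Pullback along an unramified cover of surfaces multiplies a class in $H^2$ by the degree, so this extension splits over a subgroup $\Lambda\subset\pi_1(T)$ of finite index. After the corresponding base change we have $\pi_1(U)/H_0=(\Pi/H_0)\times\Lambda$.

The subgroup $(H/H_0)\times\Lambda$ defines a finite \'etale cover of $U$ that restricts to the given one. Let $Y$ be the normalization of $X$ in this cover. A finite unramified cover of the complement of $\{s=0\}$ in a bidisk is a disjoint union of covers of the form $y^r=s$. This gives the local description, which also shows that $Y$ is smooth over $T$ and that the ramification indices are locally constant.
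\end{proof}

\begin{lemma}\label{lem:covers}
Let $C$ be a curve of genus $2$ and let $x\in C$. If $r\geq2$ and $e\geq1$ are integers such that $e(r-1)$ is even, then $C$ has a connected cover of degree $re$ that is \'etale away from $x$ and has ramification index $r$ at every point over $x$. Its genus $g$ satisfies $2g-2=e(3r-1)$.
\end{lemma}
\begin{proof}
The fundamental group of $C\smallsetminus\{x\}$ is free on generators $\alpha_1,\beta_1,\alpha_2,\beta_2$, and $[\alpha_1,\beta_1][\alpha_2,\beta_2]$ is a loop around $x$. A product of $e$ disjoint $r$-cycles is an even permutation, and every even permutation is a commutator in the symmetric group \cite{Ore}. Send $\alpha_1$ and $\beta_1$ to elements of $S_{re}$ with this commutator, send $\alpha_2$ to an $re$-cycle, and send $\beta_2$ to the identity. The action is transitive, and the genus is given by the Riemann--Hurwitz formula.
\end{proof}

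\section{The construction of a conical section}\label{sec:construction}

\subsection{A vanishing criterion}\label{sec:vanishing}

Fix a curve $C$ of genus at least $2$, an integer $r\geq2$, and distinct maps $\sigma,p:T\to C$, with $\sigma$ nonconstant. Let
\begin{equation*}
A=(\sigma,p)^\ast\Delta=\sum_{t\in T}k_t\,t
\end{equation*}
be the pullback of the diagonal. Set $\ell_t=(1-1/r)k_t$, and define line bundles on $T$ by
\begin{equation*}
L_m=\sigma^\ast\omega_C^{m}\otimes\mathcal O_T\Bigl(\sum_{t\in T}\lfloor m\ell_t\rfloor\,t\Bigr).
\end{equation*}

Suppose that $q:X\to T'\times C$ is obtained from Proposition~\ref{prop:KP}, after a base change $T'\to T$, and that $q$ is branched only along $p$, with all ramification indices over $p$ equal to $r$. The preimage of the graph of $\sigma$ is finite and surjective over $T'$. After a further base change, we may therefore choose a section $z$ of $X\to T'$ that lifts $\sigma$.

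\begin{theorem}\label{thm:vanishing}
If $H^1(T,L_m)=0$ for all $m\geq1$, then $z$ is conical and $\deg\psi>0$.
\end{theorem}

We emphasize that the hypothesis concerns $T$ and not $T'$. The second conclusion is immediate: since $\sigma\neq p$, the differential of $q$ is a nonzero map from the pullback of $\sigma^\ast\omega_C$ to $\psi$. The first follows from the two lemmas below.

Let $K$ be the function field of $T$ and let $\widehat{\mathcal O}_\sigma$ be the completed local ring of $C_K$ at $\sigma$. For each $t\in T$ we define a uniformizer $u_t$ of this ring. Choose a rational function $\xi$ on $C$ that is regular and unramified at $\sigma(t)$, and put
\begin{equation*}
u=\xi-\sigma^\ast\xi ,
\end{equation*}
so that $\widehat{\mathcal O}_\sigma=K[[u]]$. If $k_t=0$, set $u_t=u$. If $k_t>0$, then $a=\sigma^\ast\xi-p^\ast\xi\in K$ vanishes to order $k_t$ at $t$, and $u+a$ is a local equation for the graph of $p$. In this case set
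\begin{equation}\label{eqn:model}
u_t=ra\bigl((1+u/a)^{1/r}-1\bigr)\in K[[u]],
\end{equation}
using the binomial series. In both cases $du_t=du$ is a generator of $\sigma^\ast\omega_C$ at $t$.

Every uniformizer $w$ of $\widehat{\mathcal O}_\sigma$ has a unique expansion
\begin{equation}\label{eqn:expansion}
w=\lambda_t\Bigl(u_t+\sum_{j\geq1}c_{t,j}\,u_t^{j+1}\Bigr),\qquad \lambda_t\in K^\ast,\quad c_{t,j}\in K .
\end{equation}

\begin{definition}
The uniformizer $w$ is \emph{admissible in degree $j$} if $\ord_t c_{t,j}\geq-j\ell_t$ for every $t\in T$. It is \emph{admissible} if this holds for all $j\geq1$.
\end{definition}

Since orders of vanishing are integers, the inequality at $t$ says exactly that $c_{t,j}(du_t)^j$ is regular at $t$ as a rational section of $L_j$.

\begin{lemma}\label{lem:existence}
If $H^1(T,L_m)=0$ for all $m\geq1$, then there is an admissible uniformizer.
\end{lemma}
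\begin{proof}
Suppose that $w$ is admissible in all degrees less than $m$. When $m=1$ this is no condition. We will correct $w$ in degree $m$.

First, $c_{t,m}$ is regular at $t$ for all but finitely many $t$. Indeed, let $J$ be the ideal of the graph of $\sigma$ in $T\times C$. Then $w$ defines a rational section of the vector bundle $J/J^{m+2}$ with nonzero image in $J/J^2$. Outside a finite set, this section is regular, its image generates $J/J^2$, and $k_t=0$. At such a point, $u_t,\ldots,u_t^{m+1}$ is a local basis of $J/J^{m+2}$, so $\lambda_t$ is a unit and $c_{t,m}$ is regular.

The elements $c_{t,m}(du_t)^m$ thus define a finite collection of principal parts of sections of $L_m$. As $H^1(T,L_m)=0$, there is a rational section $\gamma$ of $L_m$ such that $c_{t,m}(du_t)^m-\gamma$ is regular at $t$ for every $t\in T$. Write $\gamma=c\,(dw)^m$ with $c\in K$, and replace $w$ by
\begin{equation*}
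w-c\,w^{m+1}.
\end{equation*}
In \eqref{eqn:expansion}, this leaves $\lambda_t$ and the $c_{t,j}$ with $j<m$ unchanged, and it replaces $c_{t,m}$ by $c_{t,m}-c\lambda_t^m$. Since $dw=\lambda_t\,du_t$, we have
\begin{equation*}
(c_{t,m}-c\lambda_t^m)(du_t)^m=c_{t,m}(du_t)^m-\gamma .
\end{equation*}
The new uniformizer is therefore admissible in all degrees up to $m$. The successive corrections converge in $\widehat{\mathcal O}_\sigma$ to an admissible uniformizer.
\end{proof}

\begin{lemma}\label{lem:lift}
If there is an admissible uniformizer then $z$ is conical.
\end{lemma}
\begin{proof}
The map $q$ is \'etale at the generic point of $Z$. An admissible uniformizer $w$ therefore pulls back to a uniformizer of the completed local ring of the generic fiber of $X$ at $z$. We verify the hypothesis of Lemma~\ref{lem:uniformizer} at a point $t'\in T'$ lying over $t\in T$.

If $k_t=0$, then $q$ is \'etale at $z(t')$. Hence $u_t$ pulls back to a fiber coordinate, and the coefficients $c_{t,j}$ are regular by assumption.

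If $k_t>0$, then $z(t')$ lies over the graph of $p$. Choose $y$ with $y^r=u+a$, as in Proposition~\ref{prop:KP}, and let $\alpha=z^\ast y$. Then $\alpha^r=a$, and $v=y-\alpha$ is a fiber coordinate at $t'$. The expansion of $y$ in powers of $u$ is $\alpha(1+u/a)^{1/r}$, so \eqref{eqn:model} gives
\begin{equation*}
u_t=\mu v,\qquad \mu=ra/\alpha .
\end{equation*}
Consequently
\begin{equation*}
w=\lambda_t\mu\Bigl(v+\sum_{j\geq1}c_{t,j}\,\mu^j\,v^{j+1}\Bigr).
\end{equation*}
Let $\epsilon$ be the ramification index of $T'\to T$ at $t'$. Then $\ord_{t'}\mu=\epsilon(k_t-k_t/r)=\epsilon\ell_t$, and
\begin{equation*}
\ord_{t'}(c_{t,j}\,\mu^j)=\epsilon\,(\ord_t c_{t,j}+j\ell_t)\geq0 ,
\end{equation*}
as required.
\end{proof}

These lemmas prove Theorem~\ref{thm:vanishing}. \qed

\subsection{An example from a parabolic fixed point}\label{sec:example}

Let $h(x)=x+x^2$. Its critical point is $b_0=-1/2$, and we write $b_{j+1}=h(b_j)$ for the critical orbit. We have
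\begin{equation*}
-\tfrac12=b_0<b_1<b_2<\cdots<0 .
\end{equation*}
Put $b_j'=-1-b_j$, so that $h(x)-b_{j+1}=(x-b_j)(x-b_j')$. For $j\geq1$ the $b_j'$ are distinct and less than $-1/2$. Define
\begin{equation*}
F(x)=(x-b_5)\prod_{j=1}^4(x-b_j),\qquad G(x)=(x-b_5)\prod_{j=1}^4(x-b_j') .
\end{equation*}
These are square-free quintics whose only common root is $b_5$, and
\begin{equation}\label{eqn:identity}
F(h(x))=\Bigl(\frac{x+1/2}{x-b_5}\Bigr)^2F(x)\,G(x) .
\end{equation}

Let $C$ be the curve $y^2=F(x)$, of genus $2$. Let $T$ be the smooth projective model of the curve
\begin{equation*}
y^2=F(x),\qquad v^2=G(x) .
\end{equation*}
By \eqref{eqn:identity}, there are two maps from $T$ to $C$:
\begin{equation*}
p(x,y,v)=(x,y),\qquad \sigma(x,y,v)=\Bigl(h(x),\ \frac{x+1/2}{x-b_5}\,yv\Bigr).
\end{equation*}

\begin{theorem}\label{thm:example}
For these maps and any $r\geq2$, we have $H^1(T,L_m)=0$ for all $m\geq1$.
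\end{theorem}

Let $R$ be the ramification divisor of $\sigma$. By Serre duality, the theorem asserts that
\begin{equation}\label{eqn:dual}
H^0\Bigl(T,\ \sigma^\ast\omega_C^{1-m}\otimes\mathcal O_T\bigl(R-\textstyle\sum_t\lfloor m\ell_t\rfloor\,t\bigr)\Bigr)=0 .
\end{equation}
We will deduce this from three lemmas.

\begin{lemma}\label{lem:R}
The map $\sigma$ has degree $4$, and $R$ is the sum of the four points of $T$ that lie over $x=b_5$ and $x=\infty$.
\end{lemma}
\begin{proof}
The map $x:T\to\mathbf P^1$ is Galois with group $(\mathbf Z/2)^2$. It is branched over the ten points $b_1,\ldots,b_5,b_1',\ldots,b_4',\infty$, and over each of them lie two points of index $2$. Hence $\deg\omega_T=-8+20=12$. The function $\sigma^\ast x=h(x)$ has degree $8$ on $T$, so $\sigma$ has degree $4$ and $\deg R=12-8=4$.

At a point of $T$ over $b_5$, the function $h(x)-b_6$ vanishes to order $2$, because $h'(b_5)\neq0$. Since $F(b_6)\neq0$, the function $x-b_6$ is a coordinate on $C$ at the image point, so $\sigma$ has index $2$. At a point of $T$ over $\infty$, the function $1/h(x)$ vanishes to order $4$, while $1/x$ vanishes to order $2$ on $C$. Again $\sigma$ has index $2$. These four points account for all of $R$.
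\end{proof}

\begin{lemma}\label{lem:rigid}
The only rational functions on $T$ with poles bounded by $R$ are the constants.
\end{lemma}
\begin{proof}
The divisor $R$ is invariant under $(\mathbf Z/2)^2$, so it is enough to consider eigenfunctions of this group. An invariant function has even order at each point of $R$. It therefore has no poles, and is constant.

Any other nonzero eigenfunction has the form $c(x)\sqrt{S(x)}$, where $c\in\mathbf C(x)^\ast$ and $S$ is one of the square-free polynomials
\begin{equation*}
F,\qquad G,\qquad FG/(x-b_5)^2 .
\end{equation*}
At points of $T$ over the roots of $S$, the function $\sqrt S$ has simple zeros, while the order of $c$ is twice its order on $\mathbf P^1$. It follows that $c$ has no finite poles on $\mathbf P^1$, except possibly a simple one at $b_5$. Hence $\ord_\infty c\leq1$. But the condition over infinity is $2\ord_\infty c-\deg S\geq-1$, which is impossible because $\deg S\geq5$.
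\end{proof}

\begin{lemma}\label{lem:tangent}
There is a point $t_0\in T$, not in the support of $R$, with $k_{t_0}=2$.
\end{lemma}
\begin{proof}
We have $h(0)=0$ and $F(0)\neq0$, so \eqref{eqn:identity} gives $G(0)=4b_5^2$. Let $t_0$ be a point where $x=0$ and $v=-2b_5$. The formulas for $\sigma$ and $p$ show that $\sigma(t_0)=p(t_0)$. The function $x$ is a coordinate both on $T$ at $t_0$ and on $C$ at its image, and $\sigma^\ast x-p^\ast x=h(x)-x=x^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
If $m\geq2$, the line bundle in \eqref{eqn:dual} has degree at most $4-8(m-1)<0$, by Lemma~\ref{lem:R}. If $m=1$, we use the point $t_0$ of Lemma~\ref{lem:tangent}, where $\ell_{t_0}=2(1-1/r)\geq1$. The space in \eqref{eqn:dual} is then contained in $H^0(T,\mathcal O_T(R-t_0))$. By Lemma~\ref{lem:rigid}, this consists of the constant functions that vanish at $t_0$, so it is zero.
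\end{proof}

\begin{remark}
The tangency cannot be omitted. If $A$ is reduced then $L_1=\sigma^\ast\omega_C$, and $H^1(T,L_1)$ contains the nonzero class of Proposition~\ref{prop:keel}.
\end{remark}

\begin{corollary}\label{cor:conical}
Let $r\geq2$ and $e\geq1$, with $e(r-1)$ even. There is a non-isotrivial family of genus $1+e(3r-1)/2$, whose fibers are covers of $C$ of degree $re$, that has a conical section with $\deg\psi>0$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:KP} to $T\times C$, the graph of $p$, and the cover of Lemma~\ref{lem:covers}. Then use Theorems~\ref{thm:vanishing} and~\ref{thm:example} and Corollary~\ref{cor:nonisotrivial}.
\end{proof}

\section{From cones to pencils}\label{sec:pencils}

\subsection{Lifting formal sections}

In this section we write line bundles on $X$ additively. We denote the canonical bundle of the surface $X$ by $K_X$ and the subscheme with ideal $I^k$ by $kZ$.

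\begin{lemma}\label{lem:trivial}
If $z$ is conical, then $Z+\pi^\ast\psi$ and $\omega_{X/T}+Z$ are trivial on $kZ$ for every $k\geq1$.
\end{lemma}
\begin{proof}
A splitting $\psi\to I/I^{k+1}$ is a section of $-Z-\pi^\ast\psi$ over $kZ$. It restricts to $1$ on $Z$, so it is a trivialization. Let $w\in I/I^{k+1}$ be the image of a local generator of $\psi$. The relative logarithmic differential $dw/w$ is well defined as a generator of $\omega_{X/T}+Z$ over $kZ$, and it does not change when $w$ is multiplied by a unit from the base.
\end{proof}

\begin{lemma}\label{lem:global}
Let $M$ be a nef line bundle on $X$ that is trivial on $kZ$ for every $k\geq1$. Suppose that $aM-Z$ is ample for some positive integer $a$. Then, for all sufficiently large $n$, there is a section of $nM$ that vanishes nowhere on $Z$.
\end{lemma}
\begin{proof}
Choose $k\geq 1$ such that $k(aM-Z)-K_X$ is ample. For $n\geq ak$, the line bundle
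\begin{equation*}
nM-kZ-K_X=\bigl(k(aM-Z)-K_X\bigr)+(n-ak)M
\end{equation*}
is ample, so $H^1(X,nM-kZ)=0$ by Kodaira's vanishing theorem. A trivializing section of $nM$ over $kZ$ therefore extends to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One implication is Proposition~\ref{prop:necessary}. For the other, suppose that $z$ is conical and put $M=Z+\pi^\ast\psi$. We have $\deg\psi>0$ and $M\cdot Z=0$, so $M$ is nef. The class $2M-Z=Z+2\pi^\ast\psi$ has self-intersection $3\deg\psi$ and has degree $\deg\psi$ on $Z$. It has degree $1$ on the fibers, and positive degree on every other irreducible curve. It is therefore ample, by the Nakai--Moishezon criterion.

By Lemmas~\ref{lem:trivial} and~\ref{lem:global}, for all large $n$ there is a map $\pi^\ast\psi^{-n}\to\mathcal O_X(nZ)$ that is surjective along $Z$. Together with the canonical section of $\mathcal O_X(nZ)$, it gives a surjection
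\begin{equation*}
\pi^\ast(\mathcal O_T\oplus\psi^{-n})\to\mathcal O_X(nZ),
\end{equation*}
and hence a $T$-morphism
\begin{equation}\label{eqn:pencil}
f:X\to\mathbf P(\mathcal O_T\oplus\psi^{-n}).
\end{equation}
If $\Sigma$ is the section where the first homogeneous coordinate vanishes, then $f^\ast\Sigma=nZ$.
\end{proof}

\begin{proposition}\label{prop:semiample}
If $z$ is conical and $\deg\psi>0$, then $\omega_{X/T}+Z$ is semiample.
\end{proposition}
\begin{proof}
The family is not isotrivial, by Corollary~\ref{cor:nonisotrivial}. By Arakelov's theorem, the relative canonical bundle of a non-isotrivial family of smooth curves of genus at least $2$ over a projective curve is ample \cite{Arakelov}. Thus $M=\omega_{X/T}+Z$ has positive degree on every irreducible curve other than $Z$, and $M\cdot Z=0$. Lemma~\ref{lem:global} applies with $a=1$ and shows that $nM$ has no base points on $Z$ for large $n$. It has none elsewhere, because $n\omega_{X/T}$ is very ample.
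\end{proof}

\subsection{Increasing the genus}

We will increase the genus by double covers, which double the degree of the pencil no matter how many branch points they have.

\begin{lemma}\label{lem:double}
Let $X\to T$ be a family of genus $g$ with $2k$ disjoint sections $z,y_1,\ldots,y_{2k-1}$. Suppose that $Z^2<0$ and that there is a totally ramified pencil of degree $n$ along $Z$. Then there is a non-isotrivial family of genus $2g-1+k$ with a totally ramified pencil of degree $2n$ along a section of negative self-intersection.
\end{lemma}
\begin{proof}
A fiber of $X$ has a double cover branched exactly at the $2k$ marked points. After a base change, Proposition~\ref{prop:KP} extends it to $q:Y\to X$, and the fibers of $Y$ have genus $2g-1+k$. We have $q^\ast Z=2Z'$ for a section $Z'$ of $Y$, with $Z'^2=Z^2/2<0$. The composition of $q$ with the given pencil is a totally ramified pencil of degree $2n$ along $Z'$. By Proposition~\ref{prop:necessary} and Corollary~\ref{cor:nonisotrivial}, the family $Y$ is not isotrivial.
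\end{proof}

\begin{lemma}\label{lem:many}
There is a family $X'\to T$ of genus $9$, with a conical section $z'$ of negative self-intersection, that has the following property. For every $N$, after a base change there are sections $y_1,\ldots,y_N$ that are disjoint from each other and from $z'$.
\end{lemma}
\begin{proof}
Let $X\to T$ be the family of genus $5$ given by Corollary~\ref{cor:conical} with $r=3$ and $e=1$. It is a triple cover of $T\times C$, where $C$ is the curve of Section~\ref{sec:example}.

The polynomial $Q(x)=\prod_{j=1}^4(x-b_j)$ has even order at every point of $C$. It is not a square on $C$, because neither $Q$ nor $QF$ is a square in $\mathbf C(x)$. Adjoining its square root gives a connected \'etale double cover $C'\to C$, with a nonconstant map to the genus $1$ curve $E$ defined by $s^2=Q(x)$. Choose an origin on $E$.

Let $X'=X\times_CC'$. Its fibers are connected, since $2$ and $3$ are coprime, and they have genus $9$. After a base change, the conical section of $X$ lifts to a section $z'$ of $\pi':X'\to T$. As $X'\to X$ is \'etale, $z'$ is conical and has negative self-intersection.

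Write $\phi:X'\to E$ for the projection, and set
\begin{equation*}
\Phi=\phi-\phi\circ z'\circ\pi' .
\end{equation*}
Then $(\pi',\Phi):X'\to T\times E$ is finite and surjective, and $\Phi\circ z'=0$. Choose distinct nonzero points $e_1,\ldots,e_N$ of $E$. Each $\Phi^{-1}(e_i)$ is finite and surjective over $T$, so after a base change it contains a section $y_i$. The sections $z',y_1,\ldots,y_N$ are disjoint because they lie in different fibers of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:semiample}]
Corollary~\ref{cor:conical} gives non-isotrivial families with conical sections of negative self-intersection in the following genera:
\begin{equation*}
\begin{array}{c|ccccccccccc}
g&5&6&8&9&11&12&13&14&15&16&17\\ \hline
r&3&2&5&3&7&4&3&9&5&2&3\\
e&1&2&1&2&1&2&3&1&2&6&4
\end{array}
\end{equation*}
Fix one family for each column, and also the family $X'$ of Lemma~\ref{lem:many}. By Theorem~\ref{thm:criterion}, there is an integer $n_1$ such that each of these finitely many families has a totally ramified pencil of every degree at least $n_1$. Let $n_0=2n_1$ and let $n\geq n_0$ be even. Theorem~\ref{thm:main} then holds for the genera in the table.

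For $g=10$, take the pencil \eqref{eqn:pencil} of degree $n/2$ on the family of genus $5$. Its target has a section disjoint from $\Sigma$. After a base change, the preimage of that section contains a section disjoint from $Z$, and we apply Lemma~\ref{lem:double} with $k=1$.

For $g\geq18$, take a pencil of degree $n/2$ on $X'$ and put $k=g-17$. Lemma~\ref{lem:many} supplies $2k-1$ further sections after a base change, which does not alter the degree of the pencil. Lemma~\ref{lem:double} then gives a non-isotrivial family of genus $17+k=g$ with a totally ramified pencil of degree $n$. This proves Theorem~\ref{thm:main}.

In every case the distinguished section has negative self-intersection, and it is conical by Proposition~\ref{prop:necessary}. Theorem~\ref{thm:semiample} therefore follows from Proposition~\ref{prop:semiample}.
\end{proof}

\end{document}
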